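# Two-variable logic with periodic counting and nested equivalences is NEXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann proved that satisfiability and finite satisfiability for two-variable logic with counting, $\mathcal C^2$, are in NEXPTIME under binary coding. We prove the same bound after adding three features at once: ultimately periodic counting quantifiers, any number of nested equivalence relations, and linear cardinality constraints inside equivalence classes. For periodic counting alone, this lowers the known upper bound from 2-NEXPTIME to the optimal NEXPTIME. The proof eliminates all ordinary binary predicates at singly exponential cost, without changing the domain.

## 1. Introduction

### The logic

Let $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, with the usual order and arithmetic and with $0\cdot\infty=0$. Every infinite set has size $\infty$. A congruence involving $\infty$ is false.

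Structures are nonempty. They interpret *ordinary* unary and binary predicates, and equivalence relations
$$E_0\subseteq E_1\subseteq\dots\subseteq E_k\qquad(k\ge1),$$
where $E_0$ is equality and $E_k$ is the universal relation. The number $k$ is part of the input. Unused relations can be dropped, so we assume that $k$ is at most the input length.

The logic $\mathcal L$ has two variables $x,y$. Its formulas are built from atoms by Boolean connectives and the following two rules, in which $x$ and $y$ may be exchanged.

1. **Periodic counting.** Let $S$ be a finite union of sets $a+b\mathbb N$ (with $a,b\in\mathbb N$) and possibly $\{\infty\}$. The formula $\exists^S y\,\psi$ says that the number of $y$ satisfying $\psi$ lies in $S$.
2. **Cardinality constraints.** If $\psi$ has at most one free variable, $\#_i[\psi]$ denotes the number of elements satisfying $\psi$ in the $E_i$-class of $x$. A *level-$i$ term* is a sum $a_0+\sum_j a_j\#_i[\psi_j]$ with $a_j\in\mathbb N$. If $t,t'$ are terms of the same level, then $t\le t'$ and $t\equiv r\pmod\mu$ are formulas with free variable $x$. Here $0\le r<\mu$ are constants.

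All numbers are written in binary. The ordinary quantifiers, the counting quantifiers of $\mathcal C^2$, modulo counting and "there are infinitely many" are all instances of rule 1.

### Previous results

- Satisfiability and finite satisfiability for $\mathcal C^2$ are NEXPTIME-complete under binary coding (Pratt-Hartmann [PH05]).
- The same holds for $\mathcal C^2$ with one equivalence relation. With two unrelated equivalence relations both problems are undecidable (Pratt-Hartmann [PH15]).
- Both problems are decidable for two-variable logic with periodic counting, without equivalences or cardinality constraints (Benedikt, Kostylev and Tan [BKT]). Their method gives a 2-NEXPTIME upper bound, against a NEXPTIME lower bound.
- Finite satisfiability for $\mathcal C^2$ with global linear cardinality constraints is NEXPTIME-complete (Rudolph [Ru]; Benedikt, Lu and Tan [BLT]).
- Two-variable logic with nested equivalences, but without counting, is NEXPTIME-complete (Fiuk, Kieroński and Michielini [FKM]).

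Each of these decidable logics is a fragment of $\mathcal L$. The guarded Presburger logics of [BLT, BLPT] and the ordered logics of [FKM] go in other directions and are not covered here.

### New results

**Theorem 1.** *Satisfiability and finite satisfiability for $\mathcal L$ are NEXPTIME-complete. A finitely satisfiable sentence of length $n$ has a model of size at most $2^{2^{n^{O(1)}}}$. The vectors of sizes of its unary predicates, taken over all its finite models, form a semilinear set.*

The case $k=1$ closes the complexity gap for the logic of [BKT]. To my knowledge, even decidability is new for periodic counting with one equivalence relation, and for plain $\mathcal C^2$ with two nested equivalence relations. Doubly exponential models are already necessary for $\mathcal C^2$ [GOR].

A *census formula* is a formula $\theta(x)$ built from unary atoms using only Boolean connectives and rule 2. A *census sentence* has the form $\forall x\,\theta(x)$. Theorem 1 follows from two results.

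**Theorem 2.** *From an $\mathcal L$-sentence $\varphi$ of length $n$ one can compute, in time $2^{n^{O(1)}}$, a census sentence $\varphi^*$ with the same $k$ and the following property. A countable set equipped with $E_0,\dots,E_k$ and the unary predicates of $\varphi$ expands to a model of $\varphi$ if and only if it expands to a model of $\varphi^*$.*

**Theorem 3.** *Whether a census sentence of length $N\ge2$ has a countable model, and whether it has a finite model, can be decided in nondeterministic time $N^{O(k^2)}$. If it has a finite model, it has one of size at most $2^{N^{O(k)}}$. The vectors of sizes of its predicates in finite models form a semilinear set.*

Throughout, "countable" includes finite. Satisfiable sentences have countable models (Section 2). Taking $N=2^{n^{O(1)}}$ and $k\le n$ therefore gives all of Theorem 1 except hardness, which is inherited from two-variable first-order logic (see [GKV]).

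The main new step is Lemma 6. Periodic counting allows unbounded degrees. The lemma relabels a finite model so that, outside a small set, each element has only a bounded number of non-default edges.

Several surrounding techniques are known. Kings, distance-two colourings, matching equations and sparse integer solutions come from the literature on $\mathcal C^2$ [PH05, PH10, PH15]. Finding divisible subgraphs through zero sums goes back to [AFK]. Section 7 follows the approach to arithmetic with Kleene stars in [PK, HZ].

### Cited tools

Besides Hall's marriage theorem, we use four results.

**(T1)** (van Emde Boas and Kruyswijk; see [AGP, Theorem 1.1].) In a finite abelian group $G$ of exponent $p$, every sequence of length at least $p(1+\ln(|G|/p))$ has a nonempty subsequence with sum zero. In particular, length $p^2r$ suffices in $(\mathbb Z/p)^r$ for $p\ge2$ and $r\ge1$.

**(T2)** (Thomassen [Th].) Let $\Gamma$ be a finite $(2p^2+p)$-edge-connected graph. Let integers $r(a)$, one for each vertex, satisfy $\sum_a r(a)\equiv|E(\Gamma)|\pmod p$. Then $\Gamma$ has an orientation in which each $a$ has out-degree $r(a)$ modulo $p$.

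**(T3)** (Pottier [Po].) Let $A$ be an integer matrix with $r$ rows, each of $\ell_1$-norm at most $M$. Every minimal nonzero solution of $Az=0$ over $\mathbb N$ has $\ell_1$-norm at most $(1+M)^r$.

**(T4)** (Eisenbrand and Shmonin [ES].) Let the vectors in $X\subseteq\mathbb Z^d$ have entries of absolute value at most $M\ge1$. Every nonnegative integer combination of $X$ is such a combination of at most $2d\log_2(4dM)$ members of $X$.

## 2. From formulas to edge labellings

Fix $p\ge2$. For $u,v\in\mathbb N_\infty$, write $u\approx v$ if $u=v$, or if both are finite, at least $p$, and congruent modulo $p$. This equivalence respects addition. The least members of its classes form the set
$$Z=\{0,\dots,2p-1,\infty\}.$$
We apply $\approx$ and $\min$ to vectors coordinatewise.

A *label system* $\Sigma$ consists of integers $p\ge2$ and $m\ge1$ and the following data.

- A finite set $\Pi$ of *colours*. Each colour $\pi$ has a *quota* $q(\pi)\in Z^m$.
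- A finite set $\Lambda$ of *labels*, with an involution $\ell\mapsto\bar\ell$ called *reversal*. Each label has a source $\mathrm{src}(\ell)\in\Pi$ and a *weight* $w(\ell)\in\{0,1\}^m$.

Put $\mathrm{tgt}(\ell)=\mathrm{src}(\bar\ell)$, and say that $\ell$ goes from $\mathrm{src}(\ell)$ to $\mathrm{tgt}(\ell)$. The size of the system is $\|\Sigma\|=|\Pi|+|\Lambda|+(2p+1)^m$.

A *host* is a countable set $V$ of vertices with a colouring $c:V\to\Pi$ and a partition into *blocks*. We write $[a]$ for the block of $a$, $V_\pi$ for $c^{-1}(\pi)$, and $q(a)$ for $q(c(a))$. An *edge* is any pair of vertices in different blocks.

A *labelling* gives each edge $ab$ a label $\lambda(a,b)$ from $c(a)$ to $c(b)$, with $\lambda(b,a)=\overline{\lambda(a,b)}$. It is *valid* if every vertex $a$ meets its quota:
$$\sum_{b\notin[a]}w(\lambda(a,b))\approx q(a).$$

On a host, census formulas may use the colour predicates and two counters. The counter $\#_{\rm blk}$ counts in the current block, and $\#_{\rm all}$ counts in $V$.

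**Proposition 4.** *Given $\Sigma$, one can compute a census formula $\theta_\Sigma(x)$, in time polynomial in $\|\Sigma\|$, with the following property. A host has a valid labelling if and only if some interpretation of auxiliary unary predicates makes $\theta_\Sigma$ true at every vertex.*

Sections 3–6 prove this proposition. We first deduce Theorem 2.

**Proof of Theorem 2.** Working from the inside out, name by fresh unary predicates all subformulas produced by rules 1 and 2, and all formulas counted in rule 2. This replaces $\varphi$ by a conjunction of:

- a sentence $\forall x\,\alpha(x)$, where $\alpha$ is a Boolean combination of atoms;
- a census sentence $\chi$ that counts only unary atoms;
- sentences $\forall x\,(P_h(x)\leftrightarrow\exists^{S_h}y\,\beta_h(x,y))$ for $h=1,\dots,m$, where each $\beta_h$ is a Boolean combination of atoms.

The models of $\varphi$ are exactly the reducts of the models of this conjunction. There are $O(n)$ predicates, and we may assume $1\le m=O(n)$.

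A countable elementary substructure preserves the size in $\mathbb N_\infty$ of every set defined by a quantifier-free formula with a parameter from the substructure. Hence, if the conjunction has a model, it has a countable one.

Choose $p\ge 2$ with $p\le2^{O(n)}$, larger than all offsets and divisible by all nonzero periods in the sets $S_h$. Each $S_h$ is then a union of $\approx$-classes.

A *1-type* assigns truth values to the ordinary atoms $P(x)$ and $R(x,x)$. Let a colour be a tuple $(\tau,q^1,\dots,q^k)$, where $\tau$ is a 1-type satisfying $\alpha$, each $q^i$ lies in $Z^m$, and for every $h$,
$$\tau\models P_h(x)\iff \varepsilon_h+\sum_{i=1}^k q^i_h\in S_h.$$
Here $\varepsilon_h\in\{0,1\}$ is the truth value of $\beta_h(x,x)$ under $\tau$.

Let a label be a triple $(\pi,\eta,\rho)$, where $\pi,\rho$ are colours and $\eta$ assigns truth values to the ordinary atoms $R(x,y)$ and $R(y,x)$. Its source is $\pi$. Reversal exchanges $\pi$ with $\rho$ and $x$ with $y$.

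For $1\le i\le k$, the system $\Sigma_i$ has these colours and labels, and uses $q^i$ as the quota. Its weight $w_h(\ell)$ is the truth value of $\beta_h(x,y)$ under $\ell$, when $E_j$ relates $x$ and $y$ exactly for $j\ge i$. We have $\|\Sigma_i\|\le2^{O(n^3)}$.

Regard each $E_i$-class as a host for $\Sigma_i$, whose blocks are its $E_{i-1}$-classes. Every pair of distinct elements is an edge in exactly one of these hosts, over all $i$.

A model of the conjunction gives a colouring and valid labellings of all the hosts. For an element $a$, let $q_h^i$ represent the number of $b$ with $\beta_h(a,b)\wedge E_i(a,b)\wedge\neg E_{i-1}(a,b)$. Conversely, a colouring and valid labellings of all the hosts define all ordinary predicates. By the definition of a colour, the resulting structure satisfies every conjunct except possibly $\chi$.

Let $\varphi^*$ assert that $\chi$ holds, that each element has exactly one colour, and that this colour agrees with its unary predicates. Let it also assert $\forall x\,\theta_{\Sigma_i}$ for each $i$, with separate auxiliary predicates and with $\#_{\rm blk},\#_{\rm all}$ replaced by $\#_{i-1},\#_i$. The truth of this copy of $\theta_{\Sigma_i}$ at $a$ depends only on the $E_i$-class of $a$. So Proposition 4 applies to each class separately. ∎

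## 3. What census formulas can describe

In Sections 3–6, "polynomial" means polynomial in $\|\Sigma\|$. Consider a property of hosts, possibly equipped with additional unary predicates. Call it *describable* if it has a polynomial-time computable census formula in the sense of Proposition 4.

We use the following closure properties freely.

- We may take a conjunction of polynomially many descriptions.
- We may guess polynomially many *annotations*. These are functions from $V$ to sets of polynomial size, coded by one predicate per value.
- A vertex may record the truth value of a census formula. In particular, it may record a block count or a global count truncated at a polynomial bound, or the residue of a finite count modulo a polynomially bounded number.
- We may require the annotations of each vertex to pass a polynomial-time test. Use one auxiliary predicate for each gate of a circuit for the test.
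- We may relativise a description to a subset $U$, by restricting all counters and the universal quantifier to $U$.

A single constraint cannot mix the two counters. The next lemma supplies what we need instead.

For $X\subseteq V$ and $T\ge1$, a *$T$-sample* of $X$ is a maximal set $H\subseteq X$ such that $|H|\le2T$ and $|H\cap C|\le T$ for every block $C$. It satisfies
$$X\setminus C\not\subseteq H\ \Longrightarrow\ |H\setminus C|\ge T. \tag{1}$$
Indeed, take $b\in X\setminus(C\cup H)$. Maximality gives $|H|=2T$ or $|H\cap[b]|=T$, and either implies the conclusion.

**Lemma 5.** *Let $X,Y$ be unary predicates and let $T\ge1$ be polynomially bounded. The following are describable.*

(a) *Each vertex $a$ is annotated with $\min(T,|X\setminus[a]|)$ and, if $X$ is finite, with $|X\setminus[a]|\bmod T$.*

(b) *The set $X\setminus[a]$ is infinite for every $a\in Y$.*

(c) *For finite disjoint $X,Y$: there is a perfect matching between $X$ and $Y$ consisting of edges.*

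**Proof.** (a) The residue is determined by the residues of $|X|$ and $|X\cap[a]|$. For the truncated count, guess a $T$-sample $H$ of $X$. Its maximality is expressible: every $b\in X\setminus H$ must satisfy $|H|=2T$ or $|H\cap[b]|=T$. By (1), the required value is $\min(T,|H|-|H\cap[a]|)$. Both counts are at most $2T$, so they can be recorded.

(b) Guess a union of blocks $U$. This is expressed by $U(x)\to\#_{\rm blk}[\neg U]\le0$. Require that $X\setminus U$ be infinite if $Y$ meets $U$, and that $X\cap U$ be infinite if $Y\not\subseteq U$. These requirements imply (b).

Conversely, assume (b). If $Y$ is empty, any $U$ works. Otherwise $X$ is infinite. If some block contains infinitely many members of $X$, take that block as $U$. If not, $X$ meets infinitely many blocks. Split these into two infinite families and let $U$ be the union of one.

(c) A matching exists exactly when $|X|=|Y|=n$ for some $n$ and every block contains at most $n$ members of $X\cup Y$. Necessity is clear. For sufficiency we check Hall's condition. A subset of $X$ meeting two blocks is adjacent to all of $Y$. A nonempty subset of $X\cap C$ has $n-|Y\cap C|\ge|X\cap C|$ neighbours.

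The condition on blocks holds exactly when $V$ splits into three unions of blocks, each containing at most $n$ members of $X\cup Y$. To find such a split, start with the blocks meeting $X\cup Y$ as separate groups. While there are at least four groups, merge the two with the fewest members of $X\cup Y$. Together they have at most half of the $2n$ members. Put the remaining blocks anywhere. We guess the three unions and check the conditions with global counts. ∎

## 4. Sparse labellings of finite hosts

A coordinate $h$ is *small* for a colour $\pi$ if $q_h(\pi)<p$, *large* if $p\le q_h(\pi)<\infty$, and *infinite* otherwise. A label is *neutral* if its weight vanishes on all small coordinates of its source. It is *free* if both it and its reverse are neutral.

Whenever there is a free label from $\pi$ to $\rho$, fix one and call it $\delta_{\pi\rho}$. For $\pi\ne\rho$, make these choices so that $\delta_{\rho\pi}=\bar\delta_{\pi\rho}$. The chosen labels and their reverses are the *default* labels.

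Define the following polynomially bounded numbers:
$$D=3mp^2,\qquad \Delta=D+(2D+3)D+(2D+2)|\Lambda|^2p,$$
$$\Theta=3(\Delta+2p^2+p),\qquad \kappa=|\Pi|(2D+2+\Theta).$$

**Lemma 6.** *Suppose a finite host has a valid labelling. Then there are a valid labelling $\lambda$, a set $K$ of at most $\kappa$ vertices, called kings, and a set $G$ of edges within $V\setminus K$ of maximum degree at most $\Delta$, such that:*

(i) *Every edge within $V\setminus K$ that is not in $G$ has a default label.*

(ii) *For $a\notin K$, the edges from $a$ that lie in $G$ or lead to $K$ have total weight at least $\min(p,q(a))$.*

(iii) *Put $B_\pi=V_\pi\setminus K$. For every $a\in B_\pi$, the number $|B_\pi\setminus[a]|$ is $0$ or exceeds $\Theta$.*

**Proof.** We use the following observation about valid labellings of finite hosts.

> (†) Suppose some edges from $a$ have total weight at least $\min(p,q(a))$. Then all other labels $\lambda(a,b)$ are neutral. If those other labels are replaced by neutral labels, without changing the total weight modulo $p$, then $a$ still meets its quota.

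Indeed, the chosen edges supply the entire quota in each small coordinate, and at least $p$ in each large coordinate.

*Step 1: few non-default edges.* Start with a valid labelling. For each $h$, let each vertex $a$ *reserve* $\min(p,q_h(a))$ edges $ab$ with $w_h(\lambda(a,b))=1$. Among the valid labellings that keep the labels of all reserved edges, choose one with the fewest non-default edges.

Call an edge *bad* if it is non-default and reserved by neither end. By (†), its label is free, so there is a default label between the same colours. Choose such a replacement for each bad edge $e$. Let $g_e\in((\mathbb Z/p)^m)^V$ be the change that this replacement causes in the total weights of the vertices. It is supported on the ends of $e$.

No nonempty set of bad edges has $\sum g_e=0$. Otherwise we could replace all their labels at once. By (†), this would preserve validity, contradicting minimality.

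By (T1), each nonempty $S\subseteq V$ therefore spans fewer than $mp^2|S|$ bad edges. So some vertex of $S$ lies on fewer than $2mp^2$ of them. Repeatedly remove such a vertex, assigning its remaining bad edges to it.

Let $O(a)$ be the set of other ends of the edges reserved by $a$ or assigned to $a$. Then:

- **(O1)** $|O(a)|\le D$, and the edges from $a$ to $O(a)$ have total weight at least $\min(p,q(a))$.
- **(O2)** Every edge $ab$ with $b\notin O(a)$ and $a\notin O(b)$ has a default label.

*Step 2: moving large stars.* Fix a $(D+1)$-sample $H_\pi$ of each $V_\pi$, and put $H=\bigcup_\pi H_\pi$. Consider all valid labellings together with sets $O(a)\subseteq V\setminus[a]$ satisfying (O1) and (O2). Choose one minimising $\sum_a|O(a)\setminus H|$.

We claim that each $b\notin H$ belongs to $O(a)$ for at most $\Delta-D$ vertices $a$. Suppose not, and put $\pi=c(b)$. Discard those $a$ that lie in $O(b)$ or in $O(z)$ for some $z\in H_\pi$. At most $(2D+3)D$ are discarded, so more than $(2D+2)|\Lambda|^2p$ remain.

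For each remaining $a$, the vertex $b$ lies in $V_\pi\setminus[a]$ but not in $H_\pi$. By (1), $|H_\pi\setminus[a]|>D$. So we can choose $z_a\in H_\pi\setminus([a]\cup O(a))$. By pigeonhole, some $p$ of these vertices share the same triple
$$(z_a,\lambda(a,b),\lambda(a,z_a))=(z,\ell,\ell').$$
By (O2), $\ell'$ is a default label. For each of these $p$ vertices $a$, exchange the labels of $ab$ and $az$, and replace $b$ by $z$ in $O(a)$.

At each such $a$, the total weight and the weight towards $O(a)$ are unchanged. At $b$ and $z$, no edge towards $O(b)$ or $O(z)$, respectively, has changed. The labels $\bar\ell$ and $\bar\ell'$ are neutral by (†), and the total weights at $b$ and $z$ change by multiples of $p$. Thus validity and (O1) are preserved. So is (O2), because the edges $ab$ now have a default label. But $\sum_a|O(a)\setminus H|$ has decreased. This proves the claim.

*Step 3: kings.* For each colour $\pi$, check whether some block $C$ satisfies $|V_\pi\setminus(H\cup C)|\le\Theta$. If so, choose one such $C$ and make the vertices of $V_\pi\setminus(H\cup C)$ kings. Also make all vertices of $H$ kings. Then $|K|\le\kappa$ and (iii) holds.

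Let $G$ consist of the edges $ab$ within $V\setminus K$ with $b\in O(a)$ or $a\in O(b)$. By Step 2, its maximum degree is at most $\Delta$. Finally, (O2) gives (i) and (O1) gives (ii). ∎

## 5. Describing finite hosts

**Lemma 7.** *The property "the host is finite and has a valid labelling" is describable.*

**Proof.** Require $V$ to be finite, which is expressed by $|V|\equiv0\pmod1$. Require every vertex to have a finite quota. Guess the following annotations.

- At most $\kappa$ kings, named by disjoint predicates of size at most one. Each vertex $a$ records, for each king $z\notin[a]$, a label $\ell_z(a)$ from $c(a)$ to $c(z)$.
- For each non-king $a$, a *shade* $\gamma(a)\in\{0,\dots,\Delta^2\}$. For at most $\Delta$ shades $j\ne\gamma(a)$, the vertex also records a label $e_j(a)$ with source $c(a)$.
- For each non-king $a$, a number $r(a)\in\{0,\dots,p-1\}$.

Let $B_\rho$ be the set of non-kings of colour $\rho$. Let $X(i,j,\ell)$ be the set of non-kings $a$ with $\gamma(a)=i$ and $e_j(a)=\ell$. For a non-king $a$, put
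$$u(a)=\sum_z w(\ell_z(a))+\sum_j w(e_j(a)),$$
$$n_\rho(a)=|B_\rho\setminus[a]|-|\{j:\mathrm{tgt}(e_j(a))=\rho\}|.$$
We impose four conditions.

**(F1)** For kings $z,z'$ in different blocks, $\ell_z(z')$ is the reverse of $\ell_{z'}(z)$. Every king $z$ satisfies $\sum_{a\notin[z]}w(\overline{\ell_z(a)})\approx q(z)$.

**(F2)** For all $i<j$ and all $\ell$, there is a perfect matching of edges between $X(i,j,\ell)$ and $X(j,i,\bar\ell)$.

**(F3)** Let $a\in B_\pi$. If $\delta_{\pi\rho}$ is undefined, then $n_\rho(a)=0$. Moreover, $\min(p,u(a))=\min(p,q(a))$, and
$$u(a)+\sum_{\rho\ne\pi}n_\rho(a)w(\delta_{\pi\rho})+r(a)w(\delta_{\pi\pi})+(n_\pi(a)-r(a))w(\bar\delta_{\pi\pi})\equiv q(a)\pmod p.$$
Terms containing an undefined label are omitted.

**(F4)** Suppose $\delta_{\pi\pi}$ is defined. Then every $a\in B_\pi$ satisfies either $|B_\pi\setminus[a]|>\Theta$ or $|B_\pi\setminus[a]|=r(a)=0$. Moreover,
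$$\sum_{a\in B_\pi}(n_\pi(a)-2r(a))\equiv0\pmod{2p}.$$

*The conditions are describable.* Tests of the form $1\le\#[\cdots]$ let each vertex record the colours and labels of the kings, and which kings lie in its block. Each coordinate of a sum in (F1) is a global count. Condition (F2) is covered by Lemma 5(c).

Apply Lemma 5(a) to each $B_\rho$ with $T=2p\Theta$. Then (F3) and the first part of (F4) are tests on the annotations of one vertex. Each vertex can also record its summand in (F4) modulo $2p$. The final congruence then becomes a congruence on global counts.

*The conditions are necessary.* Take $\lambda,K,G$ from Lemma 6, and put $\ell_z(a)=\lambda(a,z)$. Assign shades greedily so that vertices at distance one or two in $G$ have different shades. Let $e_j(a)$ be the label from $a$ to its unique $G$-neighbour of shade $j$, if there is one. Then $n_\rho(a)$ counts the edges from $a$ to $B_\rho$ outside $G$.

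Orient each edge within $B_\pi$ outside $G$ as $a\to b$ with $\lambda(a,b)=\delta_{\pi\pi}$. Let $r(a)$ be the out-degree modulo $p$. Validity gives (F1), and the edges of $G$ give (F2). Validity and parts (i) and (ii) of Lemma 6 give (F3). Part (iii) gives the first half of (F4). The second half holds because the degrees in an oriented graph sum to twice the sum of the out-degrees.

*The conditions are sufficient.* Label the edges at kings as recorded. By (F1), this is consistent and all kings meet their quotas.

Choose the matchings in (F2). Give each edge of the matching for $(i,j,\ell)$ the label $\ell$, read from its end of shade $i$. No edge lies in two matchings, since its ends determine $i$, $j$ and $\ell$. Each non-king $a$ gets exactly one edge for each recorded $e_j(a)$. Thus $n_\rho(a)$ counts the still unlabelled edges from $a$ to $B_\rho$. For $\pi\ne\rho$, give all such edges from $B_\pi$ to $B_\rho$ the label $\delta_{\pi\rho}$. By (F3), it is defined whenever it is needed.

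Let $\Gamma_\pi$ be the graph of unlabelled edges on a nonempty $B_\pi$. If $\delta_{\pi\pi}$ is undefined, it has no edges. If $\delta_{\pi\pi}$ is defined and $B_\pi$ lies in one block, it has no edges and $r$ vanishes on $B_\pi$. In the remaining case, (F4) gives $|B_\pi\setminus[a]|>\Theta$ for every $a\in B_\pi$.

In that case $\Gamma_\pi$ is $(2p^2+p)$-edge-connected. To see this, delete fewer than $2p^2+p$ of its edges. Each vertex is now missing at most $\Delta+2p^2+p=\Theta/3$ of its host edges into $B_\pi$. So any two vertices in the same block have a common neighbour. Now take $a,b$ in different blocks. If more than $2\Theta/3$ vertices of $B_\pi$ lie outside $[a]\cup[b]$, then $a$ and $b$ have a common neighbour. Otherwise more than $\Theta/3$ lie in $[b]$, so $a$ has a neighbour in $[b]$. The graph is therefore still connected.

By (F4), $\sum_{a\in B_\pi}r(a)\equiv|E(\Gamma_\pi)|\pmod p$. By (T2), we can orient $\Gamma_\pi$ with out-degrees $r(a)$ modulo $p$. Put $\lambda(a,b)=\delta_{\pi\pi}$ for each arc $a\to b$.

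The total weight at a non-king $a$ is now $u(a)$ plus weights of neutral labels. By (F3), it equals the quota in each small coordinate. In each large coordinate it is at least $p$ and has the correct residue. So the labelling is valid. ∎

## 6. Countable hosts: proof of Proposition 4

A label is *harmless* if its weight vanishes outside the infinite coordinates of its source. In a valid labelling, each vertex $a$ has only finitely many edges $ab$ with $\lambda(a,b)$ not harmless. It has fewer than $mp$ with $\lambda(a,b)$ not neutral. A *filler* is a harmless label whose reverse is neutral.

Guess a partition $V=F\sqcup W_0\sqcup W_1$, and put $W=W_0\cup W_1$. There are three kinds of edges:

- kind I joins $F$ to $F\cup W_0$;
- kind II joins $F$ to $W_1$;
- kind III lies within $W$.

Annotate each vertex with a vector $f(a)\in Z^m$, which is zero on $W_1$. For each label $\ell$, annotate each $a\in W$ with numbers $g_\ell(a)\in Z\setminus\{\infty\}$ and $d_\ell(a)\in Z$. Both numbers are zero unless $\mathrm{src}(\ell)=c(a)$, and $g_\ell$ is zero on $W_0$. Put $X_\ell=\{a\in W:d_\ell(a)>0\}$. We impose six conditions.

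**(C1)** The set $F\cup W_0$ is finite. The edges of kind I can be labelled so that their total weight at each $a\in F\cup W_0$ is $\approx f(a)$.

**(C2)** Let $a\in W_1$. If $g_\ell(a)>0$, then $\bar\ell$ is harmless. The edges of kind II from $a$ can be labelled so that, for each $\ell$, the number with label $\ell$ is $\approx g_\ell(a)$.

**(C3)** Let $a\in F$. If $q_h(a)$ is finite, then $f_h(a)=q_h(a)$. If $q_h(a)=\infty$, then infinitely many $b\in W_1\setminus[a]$ have $g_\ell(b)>0$ for some $\ell$ with $\mathrm{tgt}(\ell)=c(a)$ and $w_h(\bar\ell)=1$.

**(C4)** For each $\ell$ and each $a\in X_\ell$, the set $X_{\bar\ell}\setminus[a]$ is infinite.

**(C5)** Let $a\in W$ and $\rho\in\Pi$. If $(W\cap V_\rho)\setminus[a]$ is nonempty, then it is infinite and there is a filler from $\rho$ to $c(a)$.

**(C6)** For each $a\in W$, we have $f(a)+\sum_\ell(g_\ell(a)+d_\ell(a))\,w(\ell)\approx q(a)$.

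### The conditions are describable

For (C1), apply Lemma 7, relativised to $F\cup W_0$, to a modified label system. Its colours record the old colour, the vector $f$, and whether the vertex lies in $F$. The quota is $f$. For each ordered pair of $W_0$-colours there is a single label, of weight zero. For every other ordered pair of colours there is a copy of each old label between the underlying old colours. This system has polynomial size.

For (C2), fix $a\in W_1$ and a colour $\rho$, and put
$$n=|(F\cap V_\rho)\setminus[a]|,\qquad g=\sum_{\mathrm{tgt}(\ell)=\rho}g_\ell(a).$$
The edges from $a$ to $F\cap V_\rho$ can be labelled as required exactly when either $n=g$, or $n\in g+p\mathbb N$ and some summand of $g$ is at least $p$. Since $g\le2p|\Lambda|$, Lemma 5(a) lets us test this.

Conditions (C3)–(C5) are covered by Lemma 5(b), with Lemma 5(a) providing the nonemptiness test. Condition (C6) concerns the annotations of one vertex.

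### The conditions are necessary

Let $\lambda$ be valid. For a finite set $F\subseteq V$, consider the finitely many sets
$$V_\rho\setminus F\quad(\rho\in\Pi),\qquad \{a\notin F:\lambda(a,b)=\ell\text{ for some }b\notin F\}\quad(\ell\in\Lambda). \tag{2}$$
Give a set rank $0$ if it is empty, rank $1$ if it is nonempty and lies in one block, and rank $2$ otherwise. Enlarging $F$ shrinks each set in (2), so it increases no rank. Choose $F$ minimising the sum of the ranks. Then:

> (‡) For each set $Y$ in (2) and each block $C$, the set $Y\setminus C$ is empty or infinite.

Otherwise, adding the finite nonempty set $Y\setminus C$ to $F$ would shrink $Y$ to a subset of $Y\cap C$, which has lower rank.

Put $W=V\setminus F$. Let $W_0$ consist of those $b\in W$ for which $\lambda(a,b)$ is not harmless for some $a\in F\setminus[b]$. This set is finite. Put $W_1=W\setminus W_0$. Let $f(a)$ represent the total weight of the kind I edges from $a$. Let $g_\ell(a)$ and $d_\ell(a)$ represent the numbers of $\ell$-labelled edges from $a$ of kinds II and III, respectively.

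Conditions (C1), (C2), (C3) and (C6) follow directly. The sets $X_\ell$ occur in (2), and each $a\in X_\ell$ has a neighbour in $X_{\bar\ell}\setminus[a]$. So (‡) gives (C4). It also gives the infinitude in (C5).

It remains to find the filler. Let $a\in W$ have colour $\pi$, and let $b\in(W\cap V_\rho)\setminus[a]$. By (‡), the set $A=(W\cap V_\pi)\setminus[b]$ is infinite.

We choose distinct $b_1,\dots,b_{mp}\in W\cap V_\rho$ with infinitely many common neighbours in $A$. If every block meets $A$ finitely, any choice from the infinite set $W\cap V_\rho$ works. Otherwise some block $C\ne[b]$ meets $A$ infinitely. The set $(W\cap V_\rho)\setminus C$ contains $b$, so it is infinite, and we choose the $b_j$ there.

For all but finitely many of these common neighbours $a'$, every label $\lambda(b_j,a')$ is harmless. Fix one such $a'$. At least one of the $mp$ labels $\lambda(a',b_j)$ is neutral. Its reverse is a filler from $\rho$ to $\pi$.

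### The conditions are sufficient

Label the edges of kind I using (C1).

There are finitely many pairs $(a,h)$ with $a\in F$ and $q_h(a)=\infty$. For each of them, (C3) supplies an infinite set of vertices $b$. Shrink these sets to pairwise disjoint infinite sets. Label the kind II edges at every $b\in W_1$ using (C2). If $b$ belongs to the set for $(a,h)$, permute the labels on its edges to $F\cap V_{c(a)}$ so that $w_h(\lambda(a,b))=1$. All kind II labels are harmless when read from $F$. So every vertex of $F$ now meets its quota.

If $W$ is finite, (C5) shows that there are no edges of kind III, and (C4) shows that all $d_\ell$ vanish. Then (C6) finishes the proof.

Otherwise enumerate $W$ as $a_1,a_2,\dots$. We label the edges of kind III in stages, finitely many at each stage. During stage $n$, a vertex is *fresh* if its index exceeds $n$ and none of its kind III edges has yet been labelled. At every moment, all but finitely many vertices of $W$ are fresh. Stage $n$ has two parts.

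1. Consider each $j<n$ for which $a_ja_n$ is an unlabelled edge. By (C5), choose a filler $\ell$ from $c(a_j)$ to $c(a_n)$, and $p-1$ fresh vertices $b\notin[a_n]$ of colour $c(a_j)$. Put $\lambda(a_j,a_n)=\ell$, and put $\lambda(b,a_n)=\ell$ for each chosen $b$. Call these $p$ edges *filler edges with head $a_n$*.
2. Consider each $j\le n$ and each label $\ell$. If fewer than $d_\ell(a_j)$ *demand edges* from $a_j$ have label $\ell$, choose a fresh $b\in X_{\bar\ell}\setminus[a_j]$ using (C4). Put $\lambda(a_j,b)=\ell$ and call this a demand edge.

Every edge of kind III is labelled exactly once. In the limit, exactly $d_\ell(a)$ demand edges from each $a$ have label $\ell$. The number is never exceeded, because a fresh vertex chosen in part 2 has no demand edges yet and has $d_{\bar\ell}\ge1$.

By (C6), the non-filler edges at $a\in W$ have total weight $\approx q(a)$. The filler edges with head $a$ are finite in number. Read from $a$, they come in groups of $p$ with the same neutral label. All other filler edges at $a$ are harmless when read from $a$. So filler edges add zero in each small coordinate and a finite multiple of $p$ in each large coordinate. The labelling is valid.

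This proves Proposition 4, and hence Theorem 2. ∎

## 7. Deciding census sentences: proof of Theorem 3

**Reduction to iterated sums.** Name every constraint and every counted formula by a fresh predicate. Add a complement for each predicate, and one predicate that holds everywhere. There are now $d=O(N)$ predicates. The sentence becomes a propositional condition on each element, together with conditions $\forall x\,(P_\chi(x)\leftrightarrow\chi(x))$, where each $\chi$ is a constraint counting only predicates.

The *census* of a set is the vector in $\mathbb N_\infty^d$ of the sizes of the predicates within it. A level-$i$ constraint $\chi$ has a constant truth value on each $E_i$-class. Its defining condition therefore says that the census of each such class satisfies
$$(\chi\wedge\#[\neg P_\chi]=0)\ \vee\ (\neg\chi\wedge\#[P_\chi]=0).$$
Let $\psi_i$ be the conjunction of these conditions at level $i$. Include the propositional condition in $\psi_0$.

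Let $S_0$ be the set of vectors in $\{0,1\}^d$ satisfying $\psi_0$. For $i\ge1$, let $S_i$ consist of the vectors that satisfy $\psi_i$ and are sums of nonempty countable families from $S_{i-1}$. An $E_i$-class is a disjoint union of $E_{i-1}$-classes, and conversely any such family can be assembled into one class. By induction, $S_k$ is the set of censuses of countable models. Allowing only finite families gives the finite models.

**Removing infinity.** The sums of nonempty countable families from a set $S$ are exactly the nonempty finite sums from $S\cup\{\infty\cdot v:v\in S\}$. To see the nontrivial inclusion, group the summands by support. An infinite group sums to $\infty\cdot v$ for any of its members $v$.

Let $(x,y)\in\mathbb N^{2d}$ represent $x+\infty\cdot y$. This representation respects addition. Multiplication by $\infty$ is represented by the linear map $J(x,y)=(0,x+y)$.

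A term $a_0+\sum a_jv_j$ is infinite exactly when $\sum a_jy_j>0$. Otherwise its value is $a_0+\sum a_jx_j$. Hence $\psi_i$ translates into a Boolean combination $\psi_i'$ of $O(N)$ inequalities and congruences over $\mathbb N$, with constants at most $2^{O(N)}$.

Write $X^+$ for the set of nonempty finite sums from $X$, and put $X^*=X^+\cup\{0\}$. Define
$$T_0=S_0\times\{0\},\qquad T_i=\{v\in(T_{i-1}\cup JT_{i-1})^+:\psi_i'(v)\}. \tag{3}$$
Then $T_i$ represents exactly $S_i$. For finite models, omit $JT_{i-1}$. The rest of the argument covers both versions.

**A small vector.** For $B\ge2$, say that a set has *width at most $B$* if it is a union of sets $b+P^*$ with $\{b\}\cup P\subseteq\{0,\dots,B\}^{2d}$. Such a set is semilinear. Suppose $X$ has width at most $B$. We bound the effect of each operation in (3).

First, $X\cup JX$ has width at most $2B$.

Second, $X^+$ has width at most $B(B+1)^{2d}$. Take $v=\sum_{j\in I}v_j$ with $v_j\in b_j+P_j^*\subseteq X$. Choose a nonempty $I_0\subseteq I$, of size at most $(B+1)^{2d}$, such that $\bigcup_{I_0}P_j=\bigcup_IP_j$. Then
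$$v\in\sum_{j\in I_0}b_j+\Big(\{b_j:j\in I\}\cup\bigcup_{j\in I}P_j\Big)^*\subseteq X^+.$$

Third, $\{v\in X:\psi_i'(v)\}$ has width at most $B^{O(N^2)}$. Put $\psi_i'$ in disjunctive normal form, replacing each negated congruence by a choice of another residue. The number of disjuncts does not affect the width. Fix one disjunct and one component $b+P^*$ of $X$. Substitute $v=b+\sum_{u\in P}z_uu$ and add slack variables. This gives a system $Az=c$ over $\mathbb N$ with $O(N)$ rows, at most $(B+1)^{2d}+O(N)$ columns, and entries of absolute value at most $2^{O(N)}B$.

By (T3), the minimal nonzero solutions of $Az-cz_0=0$ have $\ell_1$-norm at most $B^{O(N^2)}$. The solutions with $z_0=1$ are exactly the sums of one minimal solution with $z_0=1$ and any number of minimal solutions with $z_0=0$. Mapping back to $v$ gives the claimed width.

Each step of (3) therefore raises the width bound to a power $O(N^3)$. So $T_k$ has width at most $2^{N^{O(k)}}$. In particular it is semilinear. If it is nonempty, it contains a vector of $\ell_1$-norm at most $M=2^{N^{O(k)}}$. In the finite version, this proves the assertions about semilinearity and model size.

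**A short certificate.** Let $v\in T_i$ have $\ell_1$-norm at most $M$, where $i\ge1$. It is a sum of vectors $u$ or $Ju$ with $u\in T_{i-1}$. All vectors are nonnegative and $J$ preserves their $\ell_1$-norm, so each such $u$ has norm at most $M$. All the vectors are nonzero, because one predicate holds everywhere. By (T4), it suffices to use $O(d\log(dM))=N^{O(k)}$ distinct summands, each with multiplicity at most $M$.

Apply this recursively, starting from a small vector in $T_k$. The result is a tree of depth $k$ and branching $N^{O(k)}$. Each node carries a vector. Each link to a child carries a positive multiplicity and a flag saying whether $J$ is applied. All numbers have $N^{O(k)}$ bits, so the tree has total size $N^{O(k^2)}$.

The algorithm guesses such a tree. It checks that the leaves lie in $T_0$, and that each node at level $i\ge1$ is the indicated nonempty sum and satisfies $\psi_i'$. Any accepted tree witnesses $T_k\ne\emptyset$. The running time is $N^{O(k^2)}$.

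This proves Theorem 3, and hence Theorem 1. ∎

## 8. Limits of the theorem

Each of three restrictions in $\mathcal L$ is needed for the decidability of finite satisfiability. The equivalences must be nested [PH15]. The formulas counted in rule 2 cannot be allowed two free variables [BOPT]. Finally, a constraint cannot compare different levels.

**Proposition 8.** *If rule 2 may compare terms of different levels, finite satisfiability is undecidable, already for census sentences with $k=2$.*

**Proof.** By the negative solution of Hilbert's tenth problem, solvability over $\mathbb N$ of systems of equations $x=1$, $x+y=z$ and $xy=z$ is undecidable. Represent each unknown by the size of a unary predicate. The linear equations are global constraints.

For each equation $xy=z$, with corresponding predicates $X,Y,Z$, take fresh predicates $A,B$. Require $\#_2[A]=\#_2[X]$ and $\#_2[B]=\#_2[Z]$. Also require every element to satisfy
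$$\#_1[A]=\#_1[B]=0\quad\text{or}\quad\big(\#_1[A]=1\ \wedge\ \#_1[B]=\#_2[Y]\big).$$
These conditions force $|Z|=|X||Y|$. Conversely, every solution of the system gives a finite model, using separate $E_1$-classes for the different products. ∎
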